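# A direct construction of equivariant $A$-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malkiewich and Merling proved that, for a finite group $G$, Waldhausen's $A$-theory lifts to a functor from $G$-spaces to genuine $G$-spectra whose fixed points have a tom Dieck splitting. Their proof passes through spectral Mackey functors. We instead define an orthogonal $G$-spectrum by an explicit formula, and check directly that it is an $\Omega$-$G$-spectrum with the required fixed points.

## 1. Introduction

Let $G$ be a finite group and $X$ a $G$-space. For $H\le G$, let $R^H(X)$ be the Waldhausen category of finitely dominated retractive $H$-cell complexes over $X$, with the equivariant weak equivalences (§2). For the trivial group its $K$-theory is $\mathbf A(X)$. For $J\le H$, write $W_HJ=N_H(J)/J$.

**Theorem.** *There is a functor $\mathbf A_G$ from $G$-spaces to genuine orthogonal $\Omega$-$G$-spectra such that, for every $H\le G$,*

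$$\mathbf A_G(X)^H\;\simeq\;KR^H(X)\;\simeq\;\prod_{(J)\le H}\mathbf A\big(X^J_{hW_HJ}\big),$$

*where the product runs over conjugacy classes of subgroups of $H$. The first equivalence is natural in $X$. Up to homotopy, it identifies the restriction, conjugation and transfer maps of $\mathbf A_G(X)$ with the maps induced by restriction, conjugation and induction of retractive spaces.*

### Previous proofs

This is the main theorem of Malkiewich and Merling [MM, Theorem 1.1], with their description of the fixed points and structure maps. They quote the second equivalence, which is due independently to Rognes (unpublished) and to Badzioch and Dorabiała [BD].

The work in [MM] is to construct the $G$-spectrum. They let spans of finite $G$-sets act on the categories $R^H(X)$, strictify the action, and verify its coherence. They then use the multifunctoriality of $K$-theory, the multiplicative comparison of Waldhausen and Segal $K$-theory [BO], and the Guillou–May theorem that spectral Mackey functors model $G$-spectra [GM].

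Calle, Chan and Mejia recast this method 2-categorically [CCM]. The shortest route we know from the literature is $\infty$-categorical. One obtains the action of spans from Barwick's unfurling theorem [Ba, CLR], applies $K$-theory, and invokes the $\infty$-categorical Guillou–May theorem [CMNN, Appendix A]. This route still needs both a coherence theorem for spans and a comparison of two models of $G$-spectra. A recent $\infty$-categorical version of equivariant $A$-theory appears in [HR, §4.3].

### What is new

Our proof needs neither of those theorems. It also uses no multiplicative $K$-theory and no higher categories, and it quotes no equivariant infinite loop space machine. The spectrum is

$$\mathbf A_G(X)(V)=\Omega^\infty F(S^V)$$

for an explicit functor $F$. The new ingredient is the definition of $F$ in §3.

The obstacle to such a formula, pointed out in [MM], is that delooping a single Waldhausen $G$-category gives the wrong weak equivalences on fixed points. We get around it in two steps.

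1. We glue the spectra $KR^H(X)$ by a homotopy colimit, so that each subgroup brings its own weak equivalences.
2. We encode addition by labelling wedge summands, *without requiring the labels to be equivariant*. Deleting a non-invariant summand would destroy the group action, so $F$ never deletes one. The basepoint label is removed afterwards by a quotient of spectra.

All the functors defining $F$ merely rename points or labels, so they commute strictly and there is no coherence to check.

Several ideas are borrowed. Labelling summands is Segal's [Se], and the homotopy colimit is a form of Elmendorf's construction [El]. Placing objects inside a large $G$-set is a standard device; compare [Sc]. Proposition 3 is a spectrum-valued form of the Segal–Shimakawa theorem [Sh]; compare [Bl, DM]. We prove it in full by a short isotropy separation argument. Section 6 follows [BD] and is included so that the splitting is proved too.

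We do not construct an equivalence of $G$-spectra between our model and that of [MM]; the theorem does not require one.

## 2. Conventions

Spaces are compactly generated and weak Hausdorff.

### Spectra

A *spectrum* is a sequential spectrum, and an *equivalence* is a $\pi_*$-isomorphism. A *naive $G$-spectrum* is a spectrum with a $G$-action. Fixed points, quotients, $B\wedge-$ and $\operatorname{Map}_*(B,-)$ are formed levelwise. A *$G$-equivalence* is a $G$-map that is an equivalence on $H$-fixed points for all $H\le G$.

For spectra of simplicial sets, which we realize without comment, we use three standard facts. Cofibre sequences are fibre sequences, finite wedges are equivalent to products, and geometric realization preserves degreewise equivalences. Also, $\operatorname{Map}_*(B,-)$ preserves $G$-equivalences when $B$ is a finite pointed $G$-CW complex, by induction on the cells of $B$.

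Let $\Omega^\infty E$ be the reduced mapping telescope of the spaces $\Omega^mE_m$. This functor commutes with fixed points and takes $G$-equivalences to weak $G$-equivalences. By compactness, $\Omega^\infty\Omega^VE\to\Omega^V\Omega^\infty E$ is a weak $G$-equivalence for every representation $V$.

An orthogonal $G$-spectrum $\mathbf E$ is an *$\Omega$-$G$-spectrum* if $\mathbf E(V')\to\Omega^V\mathbf E(V\oplus V')$ is a weak $G$-equivalence for all representations $V,V'$. Its genuine $H$-fixed point spectrum is then $n\mapsto\mathbf E(\mathbb R^n)^H$ [MaM].

### $K$-theory

$K\mathcal C$ denotes Waldhausen's spectrum [W], whose $m$th space is the diagonal of the nerve of $wS^{(m)}_\bullet\mathcal C$. The functor $K$ preserves finite products, and naturally weakly equivalent exact functors induce homotopic maps.

In §6 we also use the **additivity theorem** [W, 1.3.2 and 1.4.2]. Let $f'\rightarrowtail f\to f''$ be an objectwise cofibre sequence of exact functors. Suppose that $fY\cup_{f'Y}f'Z\to fZ$ is a cofibration for every cofibration $Y\to Z$. Then $Kf\simeq Kf'+Kf''$.

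### Retractive spaces

An object of $R^H=R^H(X)$ is an $H$-space $Y\supset X$ with an $H$-retraction onto $X$, such that:

- $Y$ is obtained from $X$ by attaching countably many cells $H/J\times D^n$;
- $Y$ is *finitely dominated*: its identity is $H$-homotopic rel $X$ to a map that factors through a finite relative $H$-cell complex, or equivalently through a finite subcomplex of $Y$.

Morphisms are $H$-maps over and under $X$. Cofibrations are countable relative cell complexes. Weak equivalences are the morphisms that are $H$-homotopy equivalences rel $X$. By Whitehead's theorem, these are the morphisms that are weak equivalences on all fixed sets. Homotopies need not respect the retractions. The Appendix checks that the point-set model used in [MM] has the same $K$-theory.

We write $\vee$ for union along $X$. For $J\le H$ there are restriction and induction functors, the latter given by

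$$\operatorname{ind}_J^HZ=X\cup_{H\times_JX}(H\times_JZ).$$

Both are exact, because they preserve colimits and homotopies and take each cell to finitely many cells.

Now put

$$P=\coprod_{H\le G}G/H,\qquad \mathcal U=P\times\mathbb R,$$

with $G$ acting trivially on $\mathbb R$. Every $H$-set of cardinality at most the continuum embeds in $\mathcal U$. So, passing to an equivalent category, we may require that

> the underlying $H$-set of each $Y\in R^H$ is $X\sqcup U$, for an $H$-invariant subset $U\subset\mathcal U$.

This convention has three consequences.

- Restriction $R^H\to R^J$ is the inclusion of a subcategory.
- Each $g\in G$ gives an isomorphism $R^H\to R^{gHg^{-1}}$, by transporting the topology and the retraction along the bijection $g\colon X\sqcup U\to X\sqcup gU$. These isomorphisms compose strictly and commute with restriction. Elements of $H$ act as the identity on $R^H$.
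- A $G$-map $X\to X'$ induces the exact functor $Y\mapsto X'\cup_XY$, with underlying set $X'\sqcup U$. This is strictly functorial and commutes with the two operations above.

## 3. The construction

Let $T$ be a finite set. A *$T$-labelling* of $Y\in R^H$ is a locally constant function $\lambda\colon Y\setminus X\to T$. **No equivariance is required.** Equivalently, it is a decomposition of the underlying nonequivariant retractive space as

$$Y=\bigvee_{t\in T}Y_t,\qquad Y_t=X\cup\lambda^{-1}(t).$$

Let $R^H[T]$ be the category of labelled objects $(Y,\lambda)$. Its morphisms are the morphisms $f\colon Y\to Z$ of $R^H$ with $f(Y_t)\subset Z_t$ for all $t$. Cofibrations and weak equivalences are defined by forgetting the labels. Pushouts along cofibrations are formed in $R^H$, with the labelling

$$Y'\cup_YZ=\bigvee_t\,\big(Y'_t\cup_{Y_t}Z_t\big).\tag{1}$$

So $R^H[T]$ inherits the Waldhausen axioms from $R^H$.

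A function $\varphi\colon T\to T'$ acts by $(Y,\lambda)\mapsto(Y,\varphi\lambda)$. An element $g\in G$ acts by $(Y,\lambda)\mapsto(gY,\lambda g^{-1})$. These exact functors commute strictly with each other, with restriction, and with change of $X$.

Make the $G$-set $P$ into a category with one arrow $p\to q$ whenever the stabilizers satisfy $G_p\supseteq G_q$. Restriction makes $p\mapsto R^{G_p}[T]$ a functor on $P$. Define

$$L(T)=\operatorname*{hocolim}_{p\in P}KR^{G_p}[T]=\Big|\,[k]\mapsto\bigvee_{p_0\to\cdots\to p_k}KR^{G_{p_0}}[T]\,\Big|.$$

The group $G$ acts on $L(T)$, by acting simultaneously on $P$ and on labelled objects. For a finite *pointed* set $T$, the map $L(*)\to L(T)$ is split injective, and we put

$$F(T)=L(T)/L(*).$$

Thus $F$ is a functor from finite pointed sets to naive $G$-spectra, with $F(*)=*$. It depends functorially on $X$.

We now compute fixed points. When $T$ is an $H$-set, we let $H$ act diagonally on $R^H[T]$, $L(T)$ and $F(T)$. On $R^H[T]$ this action is $h(Y,\lambda)=(Y,h\lambda h^{-1})$. Hence $R^H[T]^H$ is the full subcategory of objects with equivariant labelling. Below, $t\in T/H$ means that $t$ runs over orbit representatives, and $H_t$ is the stabilizer of $t$.

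**Lemma 1.** *For a finite $H$-set $T$, the functor*

$$R^H[T]^H\to\prod_{t\in T/H}R^{H_t},\qquad Y\mapsto(Y_t),$$

*is an equivalence of Waldhausen categories.*

*Proof.* The subspace $Y_t$ is closed and $H_t$-invariant, and $\lambda$ is constant on each open disc of each cell. So $Y_t$ is built from $X$ by attaching the discs labelled $t$, and these form $H_t$-cells. The same argument applies to cofibrations.

Retracting the other summands to $X$ makes $Y_t$ a natural $H_t$-retract of $Y$. Hence $Y_t$ is finitely dominated, and $Y\mapsto Y_t$ preserves weak equivalences. It preserves pushouts by (1).

An exact inverse sends $(Z_t)$ to $\bigvee_{t\in T/H}\operatorname{ind}_{H_t}^HZ_t$, where the point $[h,z]$ with $z\in Z_t\setminus X$ has label $ht$. ∎

For a non-base element $t$ of a pointed set $T$, let $\chi_t\colon T\to S^0=\{*,1\}$ send $t$ to $1$ and everything else to $*$.

**Proposition 2.** *Let $H\le G$.*

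1. *Keeping the summand labelled $1$ defines an equivalence $\varepsilon\colon F(S^0)^H\to KR^H$.*
2. *For every finite pointed $H$-set $T$, the map $F(T)\to\operatorname{Map}_*(T,F(S^0))$ with components $F(\chi_t)$ is an equivalence on $H$-fixed points.*

*Proof.* A non-base simplex of $L(T)$ can be $H$-fixed only if its chain $p_0\to\cdots\to p_k$ is fixed. Therefore

$$L(T)^H=\operatorname*{hocolim}_{p\in P^H}\big(KR^{G_p}[T]\big)^H.$$

The category $P^H=\{p:G_p\supseteq H\}$ has the terminal object $eH\in G/H$. So restriction gives an equivalence $L(T)^H\to(KR^H[T])^H$.

A simplex of $KR^H[T]$ is a diagram of labelled objects, subject to conditions that involve only the underlying diagram in $R^H$. Hence $(KR^H[T])^H=K(R^H[T]^H)$. By Lemma 1, the functors $Y\mapsto Y_t$ now give an equivalence

$$L(T)^H\xrightarrow{\ \simeq\ }\prod_{t\in T/H}KR^{H_t}.$$

It carries $L(*)^H$ by an equivalence to the factor $t=*$. Passing to cofibres gives an equivalence

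$$(\varepsilon_t)\colon F(T)^H=L(T)^H/L(*)^H\xrightarrow{\ \simeq\ }\prod_{t\in(T\setminus*)/H}KR^{H_t}.$$

The case $T=S^0$ is part 1. In general $\varepsilon_t=\varepsilon\circ F(\chi_t)$, since both maps keep the summand labelled $t$. So this equivalence factors as

$$F(T)^H\longrightarrow\operatorname{Map}_*(T,F(S^0))^H=\prod_tF(S^0)^{H_t}\xrightarrow{\ \prod\varepsilon\ }\prod_tKR^{H_t}.$$

The second map is an equivalence by part 1, so the first is too. ∎

## 4. Delooping

Extend $F$ to pointed spaces in the usual way, by the levelwise coend over finite pointed sets

$$F(B)=\int^{T}\operatorname{Map}_*(T,B)\wedge F(T).$$

This is a continuous functor. For a $G$-space $B$, give $F(B)$ the diagonal action. For $b\in B$ and $x\in F(B')$, write $b\wedge x\in F(B\wedge B')$ for the image of $x$ under $F(b\wedge-)$.

By a *finite complex* we mean the realization $B$ of a finite pointed simplicial $G$-set $B_\bullet$. Realization commutes with colimits and finite products, so there is a natural, hence equivariant, isomorphism

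$$F(B)\cong\big|\,[k]\mapsto F(B_k)\,\big|.\tag{2}$$

Every representation sphere $S^V$ is a finite complex: barycentrically subdivide the boundary of an invariant convex polytope around $0$, and suspend.

**Proposition 3.** *For every representation $V$ and every finite complex $B$, the map*

$$\sigma_V\colon F(B)\to\Omega^VF(S^V\wedge B),\qquad x\mapsto(v\mapsto v\wedge x),$$

*is a $G$-equivalence.*

*Proof.* We use only $F(*)=*$ and Proposition 2(2). These properties pass to subgroups, so we may argue by induction on $|G|$.

**Step 1: exactness.** For finite pointed $G$-sets $T,T'$ and a finite $G$-set $M$, consider

$$F(T)\vee F(T')\to F(T\vee T'),\qquad F(M_+\wedge T)\to\operatorname{Map}(M,F(T)),$$

where the second map has components $F(\chi_m\wedge T)$. Both are $G$-equivalences. Indeed, by Proposition 2(2) we may replace $F$ by $\operatorname{Map}_*(-,F(S^0))$. The first map then becomes the inclusion of a wedge in a product, and the second becomes an isomorphism.

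Apply this in each simplicial degree of (2). Realization commutes with fixed points, quotients and finite products. So the following maps are $G$-equivalences:

- **(a)** $F(B)/F(B')\to F(B/B')$, for a subcomplex $B'\subset B$;
- **(b)** $F(M_+\wedge B)\to\operatorname{Map}(M,F(B))$;
- **(c)** $S^1\wedge F(B)\to F(S^1\wedge B)$.

For (a), note that $B_k\cong B'_k\vee(B/B')_k$ as $G$-sets. For (c), note that $(S^1\wedge B)_k$ is a finite wedge of copies of $B_k$.

By (c), the proposition holds for trivial representations. Since $\sigma_{V\oplus V'}$ is the composite of $\sigma_{V'}$ and $\Omega^{V'}\sigma_V$, we may therefore assume $V^G=0$. By induction, $\sigma_V$ is an equivalence on $H$-fixed points for every proper subgroup $H$. Let $C(B)$ be the homotopy fibre of $\sigma_V$ on $G$-fixed points. It remains to show that $C(B)\simeq*$.

**Step 2: $C$ ignores non-fixed cells.** By (a), $F$ takes cofibre sequences of finite complexes to fibre sequences on all fixed points. So does $\Omega^VF(S^V\wedge-)$, because $\Omega^V$ preserves homotopy fibres and $G$-equivalences. Hence $C$ takes cofibre sequences to fibre sequences.

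By (b), $C(G/H_+\wedge B)$ is equivalent to the homotopy fibre of $\sigma_V$ on $H$-fixed points. It is therefore trivial for $H\ne G$. So attaching a cell of type $G/H$ with $H\neq G$ does not change $C$.

Since $V^G=0$, the inclusion

$$z\colon B\to S^V\wedge B,\qquad b\mapsto0\wedge b,$$

attaches only such cells. Consequently

$$\pi_*C(B)\cong\operatorname*{colim}_n\pi_*C(S^{nV}\wedge B).\tag{3}$$

**Step 3: the colimit vanishes.** Consider the commutative square

$$\begin{array}{ccc}
F(B)&\xrightarrow{\ \sigma_V\ }&\Omega^VF(S^V\wedge B)\\[2pt]
{\scriptstyle F(z)}\big\downarrow&&\big\downarrow{\scriptstyle\Omega^VF(1\wedge z)}\\[2pt]
F(S^V\wedge B)&\xrightarrow{\ \sigma_V\ }&\Omega^VF(S^V\wedge S^V\wedge B).
\end{array}$$

Define a map $e$ from the upper right corner to the lower left corner by $e(f)=f(0)$. Then $e\sigma_V=F(z)$. We claim that the other triangle commutes up to $G$-homotopy.

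The two axis inclusions $i_1,i_2\colon S^V\to S^V\wedge S^V=S^{V\oplus V}$ are $G$-homotopic, through $v\mapsto(v\cos\theta,v\sin\theta)$. For $f\in\Omega^VF(S^V\wedge B)$, put $\hat f(v\wedge w)=v\wedge f(w)$. Then

$$\sigma_Ve(f)=\hat f\circ i_1\;\simeq\;\hat f\circ i_2=F(i_2\wedge B)\circ f\;\simeq\;F(i_1\wedge B)\circ f=F(1\wedge z)\circ f.$$

These homotopies are continuous and equivariant in $f$, and they commute with the spectrum structure maps. This proves the claim.

Apply this to $S^{nV}\wedge B$ for every $n$. On the homotopy groups of the $G$-fixed points, the maps $e$ are inverse to the maps $\sigma_V$ after taking the colimit over $n$. By the long exact sequence, the right side of (3) is zero. Thus $C(B)\simeq*$. ∎

## 5. The $G$-spectrum and its fixed points

Define

$$\mathbf A_G(X)(V)=\Omega^\infty F(S^V).$$

Since $\Omega^\infty F$ is a continuous pointed functor from pointed spaces to pointed $G$-spaces, this is an orthogonal $G$-spectrum. Its structure maps are induced by $(v,x)\mapsto v\wedge x$, and it is functorial in $X$. The adjoint structure maps are the composites

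$$\Omega^\infty F(S^{V'})\xrightarrow{\ \Omega^\infty\sigma_V\ }\Omega^\infty\Omega^VF(S^{V\oplus V'})\longrightarrow\Omega^V\Omega^\infty F(S^{V\oplus V'}).$$

By Proposition 3, $\mathbf A_G(X)$ is an $\Omega$-$G$-spectrum.

Its genuine $H$-fixed point spectrum is therefore $n\mapsto\Omega^\infty(F(S^n)^H)$. By (c) and Proposition 2(1), there are level equivalences

$$\Omega^\infty\big(F(S^n)^H\big)\xleftarrow{\ \simeq\ }\Omega^\infty\big(S^n\wedge F(S^0)^H\big)\xrightarrow{\ \simeq\ }\Omega^\infty\big(S^n\wedge KR^H\big).$$

The right side is the usual $\Omega$-spectrum replacement of $KR^H$. This proves

$$\mathbf A_G(X)^H\simeq KR^H(X).$$

The map $\varepsilon$ commutes strictly with change of $X$, with restriction and with conjugation. So this equivalence respects all three.

To identify the transfer for $J\le H$, put $M=H/J$ and $\mathbf E=\mathbf A_G(X)$. The transfer is obtained by taking genuine $H$-fixed points of

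$$\operatorname{Map}(M,\mathbf E)\xleftarrow{\ \simeq\ }M_+\wedge\mathbf E\longrightarrow\mathbf E.$$

Here the left map includes the wedge in the product, and the right map is the fold map. Both factor through the natural map from $M_+\wedge\mathbf E$ to the $H$-spectrum $V\mapsto\Omega^\infty F(M_+\wedge S^V)$. By (b), this spectrum maps to $\operatorname{Map}(M,\mathbf E)$ by a level equivalence. So the transfer is

$$F(S^0)^J\xleftarrow{\ \simeq\ }F(M_+)^H\longrightarrow F(S^0)^H.$$

After applying $\varepsilon$, the left map sends a labelled object $Y$ to $Y_{eJ}$. The right map sends it to $\bigvee_{m\in M}Y_m$, which is naturally isomorphic to $\operatorname{ind}_J^HY_{eJ}$. So the transfer is induced by induction.

## 6. The splitting

It remains to split $KR^H(X)$, which we do following [BD]. This spectrum depends only on the $H$-space $X$, so we may take $H=G$.

### Separating orbit types

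Let $J_1,\dots,J_r$ represent the conjugacy classes of subgroups, with $|J_1|\ge\dots\ge|J_r|$. For $Y\in R^G$ put

$$Y_{(i)}=X\cup\bigcup_{j\le i}G\cdot Y^{J_j}.$$

By the choice of ordering, this is the subcomplex formed by the cells of types $G/J_1,\dots,G/J_i$. It is preserved by $G$-maps and $G$-homotopies rel $X$. Hence $Y\mapsto Y_{(i)}$ is an exact endofunctor of $R^G$.

Let $R_i\subset R^G$ be the full subcategory of objects whose cells all have type $G/J_i$. The quotient $q_iY=Y_{(i)}\cup_{Y_{(i-1)}}X$ defines an exact functor $q_i\colon R^G\to R_i$.

For a cofibration $Y\to Z$, the map $Y_{(i)}\cup_{Y_{(i-1)}}Z_{(i-1)}\to Z_{(i)}$ attaches the cells of $(Z,Y)$ of type $G/J_i$. So additivity applies to the sequences $Y_{(i-1)}\rightarrowtail Y_{(i)}\to q_iY$. It shows that the composite

$$KR^G\xrightarrow{\ (q_i)\ }\prod_iKR_i\xrightarrow{\ \vee\ }KR^G$$

is homotopic to the identity. So is the composite in the other order, since $q_i(\bigvee_jZ_j)\cong Z_i$ for $Z_j\in R_j$. Thus $KR^G\simeq\prod_iKR_i$.

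### Identifying one factor

Fix $J=J_i$, and put $N=N_G(J)$ and $W=N/J$. Let $E$ be a countable contractible free $W$-CW complex. For a $W$-space $B$, let $R^W_{\mathrm{fr}}(B)\subset R^W(B)$ consist of the objects with only free cells. We show that each of the functors

$$R_i\xrightarrow{\ (-)^J\ }R^W_{\mathrm{fr}}(X^J)\xrightarrow{\ E\times-\ }R^W_{\mathrm{fr}}(E\times X^J)\xrightarrow{\ (-)/W\ }R^{\{e\}}\big(X^J_{hW}\big)$$

induces an equivalence on $K$-theory.

*The first functor* has the left adjoint $Z\mapsto X\cup_{G\times_NX^J}(G\times_NZ)$. Both functors preserve cell attachments and homotopies, and they exchange the cells $G/J\times D^n$ and $W\times D^n$. By induction over cells, the unit and counit are isomorphisms. So this is an equivalence of Waldhausen categories.

*The second functor* preserves colimits, cofibrations and homotopies. The pair $E\times W\times(D^n,S^{n-1})$ is equivariantly homotopy equivalent to $W\times(D^n,S^{n-1})$. By induction over cells, $E\times Y$ is therefore homotopy equivalent, relative to the base, to a finite complex whenever $Y$ is finite. So $E\times-$ preserves finite domination and is exact.

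In the other direction there is the exact functor $\pi_!Z=X^J\cup_{E\times X^J}Z$. There are natural maps

$$\pi_!(E\times Y)\to Y,\qquad Z\to E\times\pi_!Z,$$

where the $E$-coordinate of the second comes from the retraction of $Z$. Since $E$ is contractible, both are nonequivariant equivalences by the gluing lemma. The fixed points of nontrivial subgroups of $W$ lie in the base, where both maps are the identity. So both are weak equivalences, and $\pi_!$ induces a homotopy inverse on $K$-theory.

*The third functor* is an equivalence of Waldhausen categories. Its inverse pulls back the covering $E\times X^J\to X^J_{hW}$ along the retraction. Under this pullback, cells lift to free $W$-cells and homotopies lift to equivariant homotopies.

Hence $KR_i\simeq\mathbf A(X^J_{hW})$. This completes the proof of the Theorem. ∎

## Appendix. The choice of point-set model

The category $R^H_{hf}(X)$ of [MM] allows objects that are only weakly equivalent to finitely dominated complexes. Its cofibrations are defined by the fibrewise equivariant homotopy extension property. Let $\mathcal R$ be defined in the same way, using the ordinary equivariant homotopy extension property. Both $R^H_{hf}(X)$ and our $R^H(X)$ include exactly into $\mathcal R$.

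These inclusions reflect weak equivalences, the weak equivalences satisfy two-out-of-three, and the categories have the usual cylinder functors. By Waldhausen's approximation theorem [W, 1.6.7], each inclusion is therefore a $K$-equivalence if the following holds: every map $f\colon Y\to Z$ from an object of the subcategory to an object of $\mathcal R$ factors as a cofibration in the subcategory followed by a weak equivalence.

For $R^H_{hf}(X)$, use the unreduced mapping cylinder of $f$.

For $R^H(X)$, choose a weak equivalence $Z'\to Z$ under $X$, with $Z'$ a relative cell complex. Then $Z'$ is finitely dominated. We may take it to be countable, by replacing it with the mapping telescope of a homotopy idempotent on a finite complex. Lift $f$ to $Z'$ up to homotopy rel $X$, and take the mapping cylinder rel $X$ of the lift. The homotopy maps this cylinder to $Z$ by a weak equivalence, and we give the cylinder the retraction induced from $Z$. This is the required factorization.

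Thus $KR^H(X)\simeq KR^H_{hf}(X)$.

## References

- **[Ba]** C. Barwick, *Spectral Mackey functors and equivariant algebraic K-theory (I)*, Adv. Math. 304 (2017), 646–727.
- **[BD]** B. Badzioch and W. Dorabiała, *Fixed points of the equivariant algebraic K-theory of spaces*, arXiv:1609.04654.
- **[Bl]** A. Blumberg, *Continuous functors as a model for the equivariant stable homotopy category*, arXiv:math/0505512.
- **[BO]** A. M. Bohmann and A. Osorno, *A multiplicative comparison of Segal and Waldhausen K-theory*, Math. Z. 295 (2020).
- **[CCM]** M. Calle, D. Chan and A. Mejia, *A linearization map for genuine equivariant algebraic K-theory*, arXiv:2309.08025.
- **[CLR]** B. Cnossen, T. Lenz and M. Ramzi, *Universality of Barwick's unfurling construction*, arXiv:2502.18278.
- **[CMNN]** D. Clausen, A. Mathew, N. Naumann and J. Noel, *Descent and vanishing in chromatic algebraic K-theory via group actions*, arXiv:2011.08233.
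- **[DM]** E. Dotto and K. Moi, *Homotopy theory of G-diagrams and equivariant excision*, arXiv:1403.6101.
- **[El]** A. D. Elmendorf, *Systems of fixed point sets*, Trans. Amer. Math. Soc. 277 (1983), 275–284.
- **[GM]** B. Guillou and J. P. May, *Models of G-spectra as presheaves of spectra*, arXiv:1110.3571.
- **[HR]** K. Hilman and M. Ramzi, *Equivariant localizing motives and multiplicative norms on algebraic K-theory*, arXiv:2603.15873.
- **[MaM]** M. A. Mandell and J. P. May, *Equivariant orthogonal spectra and S-modules*, Mem. Amer. Math. Soc. 159 (2002), no. 755.
- **[MM]** C. Malkiewich and M. Merling, *Equivariant A-theory*, Doc. Math. 24 (2019), 815–856; arXiv:1609.03429.
- **[Sc]** S. Schwede, *Global algebraic K-theory*, J. Topol. 15 (2022).
- **[Se]** G. Segal, *Categories and cohomology theories*, Topology 13 (1974), 293–312.
- **[Sh]** K. Shimakawa, *Infinite loop G-spaces associated to monoidal G-graded categories*, Publ. Res. Inst. Math. Sci. 25 (1989), 239–262.
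- **[W]** F. Waldhausen, *Algebraic K-theory of spaces*, in Lecture Notes in Math. 1126, Springer, 1985, 318–419.
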